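\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,enumerate,a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{fed}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\SO}{SO}

\begin{document}
\title{The real Conley conjecture fails on irrational K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real Conley conjecture, raised as a question by Guangcun Lu, asks for infinitely many symmetric periodic points of a reversible Hamiltonian diffeomorphism. We show that it can fail on manifolds for which the ordinary Conley conjecture is a theorem. Every real K3 surface whose real locus is a sphere and whose K\"ahler class is irrational has a reversible Hamiltonian diffeomorphism with exactly two symmetric periodic points.
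\end{abstract}

\maketitle

\section{Introduction}

A {\bf real structure} on a closed symplectic manifold $(M,\omega)$ is an involution $\rho$ with $\rho^*\omega=-\omega$. Its fixed point set $L$ is Lagrangian and is called the {\bf real locus}. A Hamiltonian $H\colon \R/\Z\times M\to\R$ is {\bf reversible} if
$$
H(-s,\rho(x))=H(s,x).
$$
Its time-one map $\phi$ then satisfies $\rho\phi\rho=\phi^{-1}$, so $\rho$ permutes the periodic orbits of $\phi$.

\begin{fed}
A periodic point of $\phi$ is {\bf symmetric} if $\rho$ maps its orbit to itself.
\end{fed}

In particular, all periodic points lying on $L$ are symmetric. In mechanics these come from brake orbits.

According to the Conley conjecture, every Hamiltonian diffeomorphism has infinitely many periodic points. This is known for tori \cite{Hi}, for symplectically aspherical manifolds \cite{Gi}, and whenever $c_1$ vanishes on $\pi_2(M)$ \cite{GG,He}. For reversible fiberwise convex Hamiltonians on cotangent bundles, Lu \cite{Lu} found infinitely many periodic points on the zero section, and Zhang and Zhao \cite{ZZ} treated the Tonelli case. Lu went on to ask for a Conley conjecture on real symplectic manifolds \cite[Question 8.1]{Lu}: are there infinitely many contractible reversible periodic solutions, and infinitely many periodic points on $L$? We use the weakest version of this conclusion.

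\begin{fed}
Suppose that $L\neq\emptyset$. We say that the {\bf real Conley conjecture} holds for $(M,\omega,\rho)$ if the time-one map of every reversible Hamiltonian has infinitely many symmetric periodic points.
\end{fed}

An irrational rotation of $S^2$ violates both conjectures. The question is therefore whether the real conjecture holds on the manifolds for which the ordinary one does. We answer it in the negative, using the following structure. We write $X_H$ for the Hamiltonian vector field of a time-independent function $H$, and $\phi^s$ for its flow.

\begin{fed}
Assume that $L$ is connected. A {\bf spiral staircase} $(H,N,\tau,\eta)$ on $(M,\omega,\rho)$ consists of a $\rho$-invariant smooth function $H\colon M\to\R$, a flow-invariant open neighborhood $N$ of $L$, and two closed $1$-forms $\tau,\eta$ on $N$ which restrict to zero on $L$ and have the following properties.
\begin{description}
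\item[(i)] $\eta(X_H)=0$.
\item[(ii)] $\tau(X_H)\neq 0$ at every point of $N$ where $X_H\neq0$.
\item[(iii)] If $\gamma$ is a loop in $N$ with $\int_\gamma\eta=0$, then $\int_\gamma\tau=0$.
\end{description}
\end{fed}

An orbit starting on $L$ keeps turning, as measured by $\tau$, and no number of turns brings it back to the floor it started from.

\begin{thm}\label{criterion}
Let $(H,N,\tau,\eta)$ be a spiral staircase and let $s\neq0$. Then $\phi^s(L)\cap L$ is the set of critical points of $H$ on $L$, and these are the only symmetric periodic points of $\phi^s$.
\end{thm}

\begin{fed}
A {\bf real K\"ahler K3 surface} $(X,\omega,\rho)$ is a K3 surface with an anti-holomorphic involution $\rho$ and a K\"ahler form satisfying $\rho^*\omega=-\omega$. It is {\bf irrational} if $[\omega]$ is not a real multiple of a rational class.
\end{fed}

Our main result is the following.

\begin{thm}\label{main}
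Let $(X,\omega,\rho)$ be an irrational real K\"ahler K3 surface whose real locus $L$ is a sphere. Then $X$ carries a spiral staircase for which $H$ has exactly two critical points on $L$. Both are hyperbolic equilibria, and $\phi^s(L)$ is transverse to $L$ for every $s\neq0$.
\end{thm}

An example is the quartic $z_0^4=z_1^4+z_2^4+z_3^4$ in $\CP^3$ with complex conjugation. Its anti-invariant K\"ahler classes form an open cone of dimension ten, and the theorem applies to all of them outside countably many rays. Theorems~\ref{criterion} and~\ref{main} together give the following.

\begin{cor}\label{cor}
Every $X$ as in Theorem~\ref{main} has a reversible Hamiltonian diffeomorphism with exactly two symmetric periodic points. For each $m\geq1$, the real Conley conjecture fails on the simply connected Calabi--Yau manifold $X^m$, although the Conley conjecture holds there.
\end{cor}

\begin{rem}
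Two is the smallest possible number in the transverse case, since $L$ has self-intersection number $-2$. The hyperbolicity contrasts with the situation on real dynamically convex hypersurfaces in $\C^n$, where one hyperbolic brake orbit forces infinitely many brake orbits \cite[Theorem C]{GL}.
\end{rem}

\begin{rem}
We do not decide the real Conley conjecture for rational K\"ahler classes or for symplectically aspherical manifolds. In the aspherical case non-contractible orbits have to be counted. Indeed, on $\R^2/\Z^2$ with $\rho(x,y)=(x,-y)$, the function $\cos 2\pi x$ has only four contractible symmetric periodic orbits.
\end{rem}

Several ingredients of the proof have predecessors. Irrational periods were used to remove closed characteristics by Zehnder \cite{Ze} on tori, and by Usher \cite{Us} on many closed manifolds, including K3 surfaces. Bro\'ci\'c and Shelukhin \cite{BS} used irrational flux to make Lagrangian tori disjoint from all their iterates. Our problem differs in that every energy level which meets $L$ must be controlled, up to and including the critical ones, and on those levels $L$ shrinks to a point. We achieve this by letting $L$ meet the levels in the vanishing cycles of an elliptic fibration. The symplectic forms come from the construction of Thurston \cite{Th} and Gompf \cite{Go}. To pass from one example to all irrational classes we combine the Torelli theorem with Ratner's theorem, as in the work of Verbitsky \cite{Ve} and Entov--Verbitsky \cite{EV}.

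\section{Definitions and notions of real K3 surfaces}

Let $\Lambda$ be the K3 lattice, of signature $(3,19)$. A {\bf root} is a vector $r\in\Lambda$ with $r^2=-2$. A {\bf marking} of a K3 surface $X$ is an isometry $H^2(X;\Z)\cong\Lambda$. We identify homology and cohomology by Poincar\'e duality, and write $\Omega$ for a non-zero holomorphic $2$-form. We need the following facts, see \cite[Chapter VIII]{BHPV} and \cite[Chapters 6--8]{Hu}.
\begin{enumerate}[(a)]
\item\label{cone} A real $(1,1)$-class is K\"ahler if and only if it lies in the positive cone and has positive degree on every smooth rational curve.
\item\label{torelli} An isometry between the second integral cohomology groups of two K3 surfaces is induced by a unique isomorphism, provided it preserves the Hodge structures and takes a K\"ahler class to a K\"ahler class.
\item\label{surj} Let $u,v,w\in\Lambda\otimes\R$ be pairwise orthogonal with $u^2>0$ and $v^2=w^2>0$. There is a marked K3 surface with $[\Omega]=w+iv$ and K\"ahler class $u$ if and only if no root is orthogonal to all of $u,v,w$.
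\item\label{kuranishi} The Kuranishi family is universal, and the period map identifies its base with an open subset of the period domain. A K\"ahler class remains K\"ahler on those nearby fibers on which it has type $(1,1)$.
\end{enumerate}

An anti-holomorphic involution $\rho$ preserves the orientation and induces an isometry $c$ of $\Lambda$, with eigenlattices $\Lambda_\pm$. We always normalize $\Omega$ so that $\rho^*\Omega=\overline\Omega$. Then $[\Re\Omega]$ is invariant, while $[\Im\Omega]$ and $[\omega]$ are anti-invariant.

By Nikulin's classification \cite{Ni}, see also \cite{DIK}, all real K3 surfaces whose real locus is a sphere have isomorphic pairs $(\Lambda,c)$. This is the class with invariants $(r,a,\delta)=(11,11,1)$. We fix this pair from now on. The lattices $\Lambda_+$ and $\Lambda_-$ have signatures $(1,10)$ and $(2,9)$. Put
$$
V_\pm=\Lambda_\pm\otimes\R,\qquad \mathcal O=\{\gamma\in O(\Lambda):\gamma c=c\gamma\}.
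$$

A $2$-form $\omega$ {\bf tames} $J$ if $\omega(\xi,J\xi)>0$ for all $\xi\neq0$. An {\bf isomorphism} of real symplectic manifolds is a symplectomorphism which intertwines the involutions.

\begin{lemma}\label{moser}
Let $\omega_0,\omega_1$ be cohomologous, closed, $\rho$-anti-invariant $2$-forms on a closed manifold $M$ which tame the same almost complex structure. Then $(M,\omega_0,\rho)$ and $(M,\omega_1,\rho)$ are isomorphic.
\end{lemma}

\begin{proof}
The segment from $\omega_0$ to $\omega_1$ consists of symplectic forms. If we choose an anti-invariant primitive of $\omega_1-\omega_0$, then Moser's vector field is $\rho$-invariant.
\end{proof}

The next statement is a consequence of the Torelli theorem. We include the argument since we have to keep the class of the form fixed.

\begin{prop}\label{unique}
Suppose that two real K\"ahler K3 surfaces have markings under which both involutions induce $c$ and both K\"ahler classes equal $u\in V_-$. Then they are isomorphic as real symplectic manifolds.
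\end{prop}

\begin{proof}
The space
$$
\mathcal P=\{(v,w)\in V_-\times V_+ : v\cdot u=0,\ v^2=w^2=1\}
$$
is a product of two hyperboloids of two sheets. Each root $r$ orthogonal to $u$ defines a wall $\{r\cdot v=r\cdot w=0\}$. The walls are locally finite, because the orthogonal complement of $u,v,w$ is negative definite. Let $\mathcal P^\circ$ be their complement. Our two surfaces define points $([\Im\Omega],[\Re\Omega])$ of $\mathcal P^\circ$.

Conversely, by (\ref{torelli}) and (\ref{surj}) a point of $\mathcal P^\circ$ determines a marked K3 surface $X$ with K\"ahler class $u$. The conjugate surface $\overline X$ has period $w-iv$ and K\"ahler class $-u$. By (\ref{torelli}), $c$ is induced by a unique isomorphism $X\to\overline X$, and the square of this map is the identity. So $X$ has a unique anti-holomorphic involution $\rho$ inducing $c$. Choose an anti-invariant K\"ahler form $\omega$ in the class $u$. By Lemma~\ref{moser} the isomorphism class of $(X,\omega,\rho)$ does not depend on this choice. We call it the type of $(v,w)$, and we have to show that the type is constant.

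The type is locally constant. By universality, $\rho$ extends to an anti-holomorphic involution of the Kuranishi family. This involution preserves the fibers over the periods $w'+iv'$ with $(v',w')\in\mathcal P$ close to $(v,w)$. An equivariant trivialization identifies these fibers with complex structures $J'$ on $X$, close to the original one, for which $\rho$ is anti-holomorphic. By (\ref{kuranishi}) the class $u$ is K\"ahler for $J'$. Since $\omega$ tames $J'$, Lemma~\ref{moser} shows that the types agree.

Next we cross the walls. If a root has non-zero components in both $V_+$ and $V_-$, then its wall is empty or has codimension two. Otherwise the root lies in $\Lambda_+$ or in $\Lambda_-$. The reflection in it then belongs to $\mathcal O$, fixes $u$, and exchanges the two sides of the wall. It only changes the marking, so it preserves the type. A generic path in $\mathcal P$ meets only walls of the second kind, one at a time. Hence the type is constant on each component of $\mathcal P$.

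Finally, replacing $\Omega$ by $-\Omega$ sends $(v,w)$ to $(-v,-w)$, and changing the marking by $-c$ fixes $u$ and sends $(v,w)$ to $(v,-w)$. These operations permute the four components transitively.
\end{proof}

\section{An example of a real elliptic K3 surface}\label{example}

We construct a surface on which the staircase can be seen directly. It has a genus one fibration whose fibers over an annulus are all close to one nodal curve.

\subsection{The surface}
Use affine coordinates $(x,t)$ on $\CP^1\times\CP^1$, and put
$$
g(t)=-(t-2)(t-3)(t^2+25),\qquad
f=-t^2x^2(1+x^2)+\epsilon\, g(t)(1+x^2)^2+\epsilon^2G(x,t).
$$
Here $\epsilon>0$ is small, and $G$ is a real polynomial of bidegree $(4,4)$ whose coefficients have absolute value at most $1$. All estimates below are uniform in $G$.

Given $\epsilon$, we choose $G$ so that the curve $\{f=0\}$ is smooth and none of the binary quartics $f(\cdot,t)$, $t\in\CP^1$, is a square. Both conditions hold for generic $G$. For the second, note that squares have codimension two among binary quartics.

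The double cover
$$
M:\quad y^2=f(x,t)
$$
of $\CP^1\times\CP^1$ is a K3 surface. Denote its complex structure by $J$, and set
$$
\rho(x,t,y)=(\bar x,\bar t,\bar y),\qquad \Omega=\frac{dt\wedge dx}{y},\qquad \pi(x,t,y)=t.
$$
The map $\pi\colon M\to\CP^1$ is a genus one fibration, and all of its fibers are reduced and irreducible. Let $A=\{1<|t|<4\}$.

\begin{lemma}\label{surface}
For small $\epsilon$ the following hold.
\begin{enumerate}
\item Over $A$ the map $\pi$ has exactly two critical points $p_a,p_b$. They are real, and their images $a,b$ are close to $2,3$.
\item Near each of these points $p$ there are holomorphic coordinates $z_1,z_2$ in which $\rho$ is complex conjugation and $\pi=\pi(p)+\lambda(z_1^2+z_2^2)+O(|z|^3)$, with $\lambda\in\R\setminus\{0\}$.
\item The real locus $L$ is a sphere, and $\pi(L)=[a,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t$ near the closure of $A$, the quartic $f(\cdot,t)$ has simple roots near $\pm i$ and two further roots near $0$. In the disk $|x|\leq\frac12$ it has a unique critical point $x(t)=O(\epsilon)$, which is nondegenerate and depends holomorphically on $t$. The critical value is
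$$
D(t)=f(x(t),t)=\epsilon g(t)+O(\epsilon^2),
$$
and the fiber over $t$ is singular exactly when $D(t)=0$. By Rouch\'e's theorem $D$ has exactly two zeros $a,b$ in $A$. They are simple and close to $2$ and $3$. They are real because $D(\bar t)=\overline{D(t)}$. On the interval $[1,4]$, the function $D$ is positive precisely on $(a,b)$.

Write $f=D(t)-\xi^2$, where $\xi=(x-x(t))\big(t\sqrt{1+x^2}+O(\epsilon)\big)$. On a fixed neighborhood of $x=0$ the functions $(\xi,t)$ are holomorphic coordinates which commute with conjugation. There $M$ is given by
\begin{equation}\label{model}
\xi^2+y^2=D(t).
\end{equation}
This proves (1) and (2), with $(z_1,z_2)=(\xi,y)$.

The real locus lies over the subset $\{f\geq0\}$ of $\RP^1\times\RP^1$. On this torus the first term of $f$ is non-positive, and it vanishes only where $t=0$, $t=\infty$ or $x=0$. On these three circles $g(t)(1+x^2)^2$ is negative, except on the segment $\{0\}\times[2,3]$. By compactness, $f$ is negative outside any given neighborhood of this segment once $\epsilon$ is small. Hence $L$ is the set of real solutions of \eqref{model} with $a\leq t\leq b$, which is a sphere.
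\end{proof}

We fix a marking of $M$ under which $\rho$ induces $c$.

\subsection{A circle action}

\begin{lemma}\label{action}
There is a circle action $\{g_s\}_{s\in\R/\Z}$ on $\pi^{-1}(A)$ by biholomorphisms which preserves $\pi$ and commutes with $\rho$. Its generator $Y$ satisfies
$$
\iota_Y\Omega=-P(t)\,dt,
$$
where $P$ is holomorphic on $A$ and $P(t)=2\pi/t+O(\epsilon)$.
\end{lemma}

\begin{proof}
Define a holomorphic vector field $Z$ on $\pi^{-1}(A)$ by $\iota_Z\Omega=-dt$. It is tangent to the compact fibers, so its flow $\Phi^\zeta$ exists for all complex times $\zeta$. We have $\rho\Phi^\zeta=\Phi^{\bar\zeta}\rho$. On a smooth fiber $Z$ is the translation-invariant vector field dual to $dx/y$. Thus $\Phi^\zeta$ is the identity on this fiber whenever $\zeta$ is a period of $dx/y$.

On the circle $|x|=\frac12$ the function $f$ has a single-valued square root
$$
y(x,t)=itx\sqrt{1+x^2}\,\big(1+O(\epsilon)\big).
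$$
Set
$$
P(t)=\oint_{|x|=1/2}\frac{dx}{y(x,t)}=\frac{2\pi}{t}+O(\epsilon).
$$
Conjugation reverses the orientation of the circle, and $\overline{y(x,t)}=-y(\bar x,\bar t)$. The two signs cancel, so $P(\bar t)=\overline{P(t)}$.

Now put $g_s(z)=\Phi^{sP(\pi(z))}(z)$. This is a flow by biholomorphisms which commutes with $\rho$. The map $g_1$ is the identity on the smooth fibers, and hence everywhere.
\end{proof}

\subsection{Two homology classes}
We call
$$
N=\pi^{-1}\big(\{\tfrac32<|t|<\tfrac72\}\big)
$$
the {\bf neck}. It contains $L$. A loop $\gamma$ in $N$ sweeps out a torus $(s,r)\mapsto g_s(\gamma(r))$, and this defines a homomorphism
$$
T\colon H_1(N;\Z)\to H_2(M;\Z).
$$
Let $F$ be the class of a fiber. Choose a loop $\sigma$ in $N$ whose projection winds once around $t=0$, and put $R=T(\sigma)$.

\begin{lemma}\label{classes}
If the projection of a loop $\gamma$ in $N$ has winding number $k$, then $T(\gamma)\in kR+\Z F$. The classes $F$ and $R$ lie in $\Lambda_-$, are linearly independent, and satisfy $F^2=F\cdot R=0$.
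\end{lemma}

\begin{proof}
Every loop in $N$ can be moved off the two singular fibers. Their complement is a torus bundle over a twice punctured annulus. Its first homology is generated by loops in a fiber together with lifts of generating loops of the base. Small loops around $a$ and $b$ lift to boundaries of local sections through smooth points of the singular fibers, and these lifts are contractible in $N$. Hence $H_1(N;\Z)$ is generated by $\sigma$ and by loops in a smooth fiber. The latter are sent by $T$ to multiples of $F$. This proves the first claim.

The involution reverses the orientation of the fibers, so $\rho_*F=-F$. The loop $\rho\sigma$ has winding number $-1$, so $\rho_*R=T(\rho\sigma)=-R+mF$ for some integer $m$. Applying $\rho_*$ again gives $R=R-2mF$, whence $m=0$.

Both classes have representatives disjoint from the fiber over $t=0$, so $F^2=F\cdot R=0$. Finally $\int_F\Omega=0$, whereas by Lemma~\ref{action}
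$$
\int_R\Omega=-\oint_{\pi\circ\sigma}P(t)\,dt=-4\pi^2i+O(\epsilon)\neq0.
$$
Since $F\neq0$, the two classes are independent.
\end{proof}

\section{Existence of spiral staircases}

We first prove the criterion from the introduction.

\begin{proof}[Proof of Theorem~\ref{criterion}]
Suppose that $z$ and $\phi^s(z)$ both lie on $L$. The orbit segment between them stays in $N$. Close it up by a path in $L$ to obtain a loop $\gamma$. By (i) we have $\int_\gamma\eta=0$, and so $\int_\gamma\tau=0$ by (iii). If $z$ were not an equilibrium, then by (ii) the function $\tau(X_H)$ would have a constant non-zero sign along the segment. This would give $\int_\gamma\tau\neq0$. Hence $z$ is a critical point of $H$.

Now let $x$ be a symmetric periodic point of $\phi^s$, say $\phi^{ks}(x)=x$ with $k\geq1$ and $\rho(x)=\phi^{js}(x)$. Since $\rho\phi^r=\phi^{-r}\rho$ for all $r$, the point $z=\phi^{js/2}(x)$ lies on $L$. It is fixed by $\phi^{ks}$, so it is a critical point by the first part, and $x=z$. Conversely, a critical point on $L$ is a symmetric fixed point and lies on $\phi^s(L)$.
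\end{proof}

We return to the surface $M$ of Section~\ref{example}.

\begin{fed}
A closed $2$-form on $M$ is {\bf admissible} if it is $\rho$-anti-invariant, tames $J$, and is invariant under the circle action on the neck.
\end{fed}

\begin{thm}\label{staircase}
Let $\omega$ be admissible, and assume that $[\omega]\cdot F$ and $[\omega]\cdot R$ are linearly independent over $\Q$. Put
$$
H=\frac{|t|^2}{1+|t|^2},\qquad \tau=d\arg t,\qquad \eta=\iota_Y\omega.
$$
Then $(H,N,\tau,\eta)$ is a spiral staircase on $(M,\omega,\rho)$. The critical points of $H$ on $L$ are $p_a$ and $p_b$. They are hyperbolic, and $\phi^s(L)$ is transverse to $L$ for all $s\neq0$.
\end{thm}

\begin{proof}
The function $H$ is smooth on $M$ and $\rho$-invariant. The neck is a union of level sets, so it is flow-invariant. The form $\tau$ is closed on $N$, and it vanishes on $L$ because $\pi(L)=[a,b]$. The form $\eta$ is closed on $N$ because $Y$ preserves $\omega$ there. The circle action commutes with $\rho$, so $Y$ is tangent to the Lagrangian $L$. Hence $\eta$ vanishes on $L$ as well.

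Property (i) holds because $\eta(X_H)=\pm dH(Y)$ and $Y$ is tangent to the fibers.

For (ii), note that the zeros of $X_H$ in $N$ are the critical points $p_a,p_b$ of $\pi$. At any other point of $N$ the kernel of $d\pi$ is a complex line, and therefore a symplectic subspace. The non-zero vector $X_H$ is $\omega$-orthogonal to this subspace, so $d\pi(X_H)\neq0$. As $|t|$ is constant along the flow, it follows that $\tau(X_H)\neq0$.

For (iii), let $\gamma$ be a loop in $N$ with $\int_\gamma\tau=2\pi k$. By Lemma~\ref{classes} there is an integer $m$ such that
$$
\int_\gamma\eta=\int_{T(\gamma)}\omega=k\,[\omega]\cdot R+m\,[\omega]\cdot F.
$$
By assumption, this can vanish only if $k=0$.

It remains to linearize at $p\in\{p_a,p_b\}$. In the coordinates of Lemma~\ref{surface} put $q=z_1^2+z_2^2$. The quadratic part of $H$ at $p$ is a non-zero multiple of $\Re q$. So the linearized flow is the Hamiltonian flow of this multiple with respect to the constant form $\omega_p$, which tames $J$. Apply the argument for (ii) to the map $q\colon\C^2\to\C$. It shows that $\Im q$ is strictly monotone along every non-zero orbit of the linearized flow. There are thus no non-zero constant or periodic orbits, which means that $p$ is hyperbolic. Since $\Im q$ vanishes on $T_pL=\R^2$, no non-zero orbit meets $T_pL$ twice. Hence $d\phi^s(T_pL)\cap T_pL=0$ for $s\neq0$. By Theorem~\ref{criterion} there are no other intersection points.
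\end{proof}

We now show that there are many admissible forms. Every $u\in V_-$ is orthogonal to $[\Re\Omega]$, so it can be written uniquely as
$$
u=u^{1,1}+\mu[\Im\Omega],
$$
where $\mu\in\R$ and $u^{1,1}\in V_-$ has type $(1,1)$. Let $\mathcal U\subset V_-$ be the set of classes $u$ which contain an admissible form and for which $u^{1,1}$ is K\"ahler.

\begin{prop}\label{opencone}
The set $\mathcal U$ is an open cone. If $u\in V_-$ satisfies $u\cdot F>0$, then $u+KF\in\mathcal U$ for all sufficiently large $K$.
\end{prop}

\begin{proof}
Choose a function $\chi=\chi(|t|)$ with values in $[0,1]$ which equals $1$ on the neck and has compact support in $A$. For a closed anti-invariant $2$-form $\zeta$ define
$$
\beta=\int_0^1\!\!\int_0^s g_r^*(\iota_Y\zeta)\,dr\,ds,\qquad \zeta^\sharp=\zeta+d(\chi\beta).
$$
Then $\zeta+d\beta$ is the average of $\zeta$ over the circle action. The form $\zeta^\sharp$ is therefore anti-invariant, cohomologous to $\zeta$, and invariant on the neck. In particular, a basis of $V_-$ can be represented by such forms. Taming is an open condition and the K\"ahler cone is open, so $\mathcal U$ is open. It is clearly a cone.

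Call a $2$-form $\zeta$ vertically positive if $\zeta(\xi,J\xi)>0$ for every non-zero $\xi\in\ker d\pi$. At a critical point of $\pi$ this is a condition on the whole tangent space. Let $u\cdot F>0$, and choose a K\"ahler form $\omega_0$ with $[\omega_0]\cdot F=u\cdot F$. The fibers are reduced and irreducible, so $u-[\omega_0]$ restricts to zero on each fiber, and hence on a neighborhood of it.

Pick a representative $\zeta_0$ of $u$. By the above there is a finite cover of $\CP^1$ by disks $D_j$ such that $\zeta_0=\omega_0+d\beta_j$ on $\pi^{-1}(D_j)$. If $\{\chi_j\}$ is a subordinate partition of unity, then
$$
\zeta_1=\zeta_0-d\Big(\sum_j(\chi_j\circ\pi)\beta_j\Big)
$$
represents $u$ and agrees with $\omega_0$ on $\ker d\pi$. Thus $\zeta_1$ is vertically positive, and so is the anti-invariant representative $\zeta=\frac12(\zeta_1-\rho^*\zeta_1)$ of $u$. On $\ker d\pi$ the form $\zeta^\sharp$ is a convex combination of $\zeta$ and its average. Since the circle acts holomorphically and preserves $\pi$, the form $\zeta^\sharp$ is vertically positive too.

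Let $\omega_{FS}$ be the Fubini--Study form of area one on $\CP^1$, and put
$$
\omega=\zeta^\sharp+K\pi^*\omega_{FS}.
$$
On the compact unit tangent bundle the function $\pi^*\omega_{FS}(\xi,J\xi)$ is non-negative and vanishes only on $\ker d\pi$, where $\zeta^\sharp(\xi,J\xi)$ is positive. Hence $\omega$ tames $J$ for large $K$. It is then an admissible form in the class $u+KF$.

The $(1,1)$-part of this class is $\kappa=u^{1,1}+KF$. Since $F^2=0$ and $u^{1,1}\cdot F>0$, both $\kappa^2$ and $\kappa\cdot[\omega_0]$ are positive for large $K$. For every complex curve $C$ we have $\kappa\cdot C=\int_C\omega>0$, because $\Omega$ vanishes on $C$. By fact (\ref{cone}), $\kappa$ is K\"ahler.
\end{proof}

\begin{lemma}\label{rotate}
Let $\omega$ be an admissible form with $[\omega]\in\mathcal U$. Then $(M,\omega,\rho)$ is isomorphic to $(M,\omega',\rho)$, where $\omega'$ is cohomologous to $\omega$ and is K\"ahler for a K3 complex structure with respect to which $\rho$ is anti-holomorphic.
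\end{lemma}

\begin{proof}
Write $[\omega]=\kappa+\mu[\Im\Omega]$. By Yau's theorem \cite{Ya} the class $\kappa$ contains a unique Ricci-flat K\"ahler form $\omega_\kappa$. Uniqueness gives $\rho^*\omega_\kappa=-\omega_\kappa$, so $\rho$ is an isometry. The metric is hyperk\"ahler, and its parallel $2$-forms are spanned by $\omega_\kappa$, $\Re\Omega$ and $\Im\Omega$. Therefore
$$
\omega'=\omega_\kappa+\mu\Im\Omega
$$
is a positive multiple of the K\"ahler form of one of its complex structures. The isometry $\rho$ reverses $\omega'$, so it is anti-holomorphic for this complex structure. Since $\Im\Omega(\xi,J\xi)=0$, the form $\omega'$ tames $J$, and Lemma~\ref{moser} applies.
\end{proof}

\section{The proof}

The plan is to move a given irrational class into $\mathcal U$ by an element of $\mathcal O$, in such a way that its periods on $F$ and $R$ become rationally independent. For the lattice property of arithmetic groups and the Borel density theorem we refer to \cite{Mo}.

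We use the following observation twice. If $W\subset\Lambda_-$ is a nondegenerate sublattice, then every isometry of $W$ congruent to the identity modulo a suitable fixed integer extends, by the identity on $W^\perp$, to an element of $\mathcal O$.

\begin{lemma}\label{dense}
Suppose that $u\in V_-$ has positive square and is not a multiple of a rational class. Then $\mathcal Ou$ is dense in the quadric $\{x\in V_-:x^2=u^2\}$.
\end{lemma}

\begin{proof}
The identity component $\mathcal G\cong\SO^\circ(2,9)$ of the orthogonal group of $V_-$ acts transitively on the quadric. By the observation above, the elements of $\mathcal G$ which come from $\mathcal O$ form a lattice $\Gamma$. Let $\mathcal H\cong\SO^\circ(1,9)$ be the identity component of the stabilizer of $u$. It is generated by unipotent one-parameter subgroups. It is also a maximal connected proper subgroup of $\mathcal G$, because it acts irreducibly on the quotient of the two Lie algebras.

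Ratner's theorem \cite{Ra} says that the closure of $\Gamma\mathcal H$ is $\Gamma\mathcal S$, where $\mathcal S\supset\mathcal H$ is a closed connected subgroup in which $\Gamma\cap\mathcal S$ is a lattice. Suppose that $\mathcal S=\mathcal H$. By the Borel density theorem, the fixed space of $\Gamma\cap\mathcal H$ is then the line $\R u$. This line is thus defined by rational equations, contrary to the assumption. So $\mathcal S=\mathcal G$, and $\Gamma u$ is dense in the quadric.
\end{proof}

\begin{lemma}\label{good}
For $u$ as in Lemma~\ref{dense} there is $u_1\in\mathcal Ou\cap\mathcal U$ such that $u_1\cdot F$ and $u_1\cdot R$ are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
All orthogonal complements in this proof are taken in $V_-$. Choose $F'\in\Lambda_-$ with $F\cdot F'\neq0$, and let $W=\Lambda_-\cap\langle F,F'\rangle^\perp$. This lattice has signature $(1,8)$, and $F^\perp=\R F\oplus(W\otimes\R)$. A finite index subgroup of $O(W)$ extends to elements of $\mathcal O$ fixing $F$. By the Borel density theorem it acts irreducibly on $W\otimes\R$. By Lemma~\ref{classes}, $R$ lies in $F^\perp$ and has a non-zero component in $W\otimes\R$. We can therefore find $\delta_1,\dots,\delta_\ell\in\mathcal O$, all fixing $F$, such that
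\begin{equation}\label{span}
F,\ \delta_1^{-1}R,\ \dots,\ \delta_\ell^{-1}R\quad\text{span }F^\perp.
\end{equation}
Put $\mathcal U_0=\bigcap_i\delta_i^{-1}\mathcal U$. By Proposition~\ref{opencone} this is an open cone. It is non-empty, since it contains $x+KF$ whenever $x\cdot F>0$ and $K$ is large. Its elements have positive square and pair positively with $F$.

Next we define a finite set $E\subset\R$. If $u$ lies in no rational plane, let $E=\emptyset$. Otherwise $u$ lies in a unique rational plane $\Pi$, and we put
$$
E=\{u\cdot F'':F''\in\Pi\cap\mathcal OF\}.
$$
The plane $\Pi$ contains a positive vector, so it has at most two isotropic lines. Each of them contains at most two elements of $\mathcal OF$. Hence $E$ is finite.

By Lemma~\ref{dense} there is $\gamma\in\mathcal O$ such that $u_0=\gamma u$ lies in $\mathcal U_0$ and $u_0\cdot F\notin E$. All the classes $\delta_iu_0$ lie in $\mathcal U$, and we claim that one of them can serve as $u_1$. If not, then $u_0\cdot\delta_i^{-1}R$ is a rational multiple of $u_0\cdot F$ for every $i$. By \eqref{span}, pairing with $u_0/(u_0\cdot F)$ is then a rational linear form on $F^\perp$. So there is a rational vector $v\in V_-$ with
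$$
\frac{u_0}{u_0\cdot F}-v\in(F^\perp)^\perp=\R F.
$$
It follows that $u$ lies in the rational plane spanned by $\gamma^{-1}v$ and $\gamma^{-1}F$, which must be $\Pi$. But then $u_0\cdot F=u\cdot\gamma^{-1}F\in E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a marking of $X$ under which its involution induces $c$, and let $u\in V_-$ be its K\"ahler class. After changing the marking by an element of $\mathcal O$, we may assume by Lemma~\ref{good} that $u\in\mathcal U$ and that $u\cdot F$ and $u\cdot R$ are linearly independent over $\Q$.

Let $\omega_M$ be an admissible form on $M$ in the class $u$. By Theorem~\ref{staircase}, $(M,\omega_M,\rho)$ carries a spiral staircase with all the required properties. By Lemma~\ref{rotate} it is isomorphic to a real K\"ahler K3 surface with the same involution on cohomology and with K\"ahler class $u$. By Proposition~\ref{unique} that surface is isomorphic to $X$ as a real symplectic manifold. We transport the staircase along these isomorphisms.
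\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first claim follows from Theorems~\ref{criterion} and~\ref{main}, applied to $\phi^1$. On $X^m$ take the product involution and the Hamiltonian $H(x_1)+\dots+H(x_m)$. The components of a symmetric periodic point are symmetric periodic points in $X$, so there are exactly $2^m$ such points. Since $c_1(X^m)=0$, the Conley conjecture holds on $X^m$ by \cite{He}.
\end{proof}

\end{document}
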